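\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\np}{\nu^1_{\cP,x}}
\newcommand{\nb}{\nu^{\cP}_x}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}

\title{Finite dimensional approximation of pinned Wiener measure on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

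\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold with base point $o$, and let $\nu_x$ be Wiener measure on paths from $o$ pinned at $x$. Restricting the informal expression
\[
\delta_x(\sigma(1))\,Z^{-1}e^{-E(\sigma)/2}\,\mathcal D\sigma
\]
to geodesic polygons over a partition $\cP$ gives a measure $\np$. Z.~Li proved that $\np\to\nu_x$ on cylinder functions when $M$ is a symmetric space of non-compact type. We prove that the total variation distance from $\np$ to the geodesic interpolation of $\nu_x$ tends to zero on every Hadamard manifold, and on every manifold whose sectional curvature grows at most quadratically in absolute value. Conjugate points are allowed. Quadratic growth is optimal, and a lower Ricci bound is not enough: in both situations we construct approximate measures of infinite mass. On bounded sets of paths no hypothesis is needed. On compact or homogeneous manifolds we find the exact first order asymptotics of the distance.
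\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $d\ge2$, with distance $\rho$ and base point $o$. Put $r=\rho(o,\cdot)$ and $B_R=B(o,R)$. For open $\Omega\subset M$, let $W_o(\Omega)$ be the space of continuous paths $[0,1]\to\Omega$ starting at $o$, with the uniform topology.

Let $p_t$ be the minimal heat kernel of $\frac12\Delta_M$. \textbf{Pinned Wiener measure} $\nu_x$ is the measure on $W_o(M)$ whose marginal at times $0=s_0<\dots<s_n=1$ is
\[
\prod_{i=1}^n p_{s_i-s_{i-1}}(y_{i-1},y_i)\,dy_1\cdots dy_{n-1},\qquad y_0=o,\quad y_n=x;
\]
see \cite{BP2}. Its total mass is $p_1(o,x)$. In Feynman's notation one would write
\begin{equation}\label{formal}
d\nu_x(\sigma)=\delta_x(\sigma(1))\,\frac1Z\,e^{-E(\sigma)/2}\,\mathcal D\sigma,\qquad E(\sigma)=\int_0^1|\sigma'(s)|^2ds .
\end{equation}
We ask on which manifolds, and how accurately, the restriction of \eqref{formal} to geodesic polygons reproduces $\nu_x$.

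\subsection{Approximation by Geodesic Polygons}

Without the factor $\delta_x$, Andersson and Driver \cite{AD} proved weak convergence on compact manifolds. Wu \cite{Wu} extended this to all complete, stochastically complete manifolds. On compact manifolds, Xu, Zhang, Nakahira, Qu and Chi \cite{Xu} bounded the total variation error of an unpinned geodesic walk by the square root of its step size, up to a constant.

The pinned problem is a local limit theorem, and less is known. Li \cite{Li} constructed the pinned measures below in non-positive curvature. He proved their convergence on symmetric spaces of non-compact type, for equally spaced partitions and $C^1_b$ cylinder functions. On compact manifolds, following \cite{BP,Bar}, Ludewig \cite[Theorem 4.2]{Lu1} proved uniform convergence to the heat kernel, also with a potential. He keeps only the polygons whose segments are uniquely minimizing, so no conjugate points occur. Gnetov and Konakov \cite{GK} proved a local limit theorem on non-compact rank one symmetric spaces for steps with a smooth compactly supported density.

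We use the measures of \cite{AD,Li}, and we discard no long segments.

\begin{definition}
Let $\cP=\{0=s_0<\dots<s_n=1\}$ be any partition with $n\ge2$. Put $\Delta_i=s_i-s_{i-1}$, $|\cP|=\max\Delta_i$ and
\[
\|\cP\|_2=\Big(\sum_i\Delta_i^2\Big)^{1/2}\le|\cP|^{1/2}.
\]
Let $H_\cP(M)\subset W_o(M)$ be the $nd$-dimensional manifold of paths that are geodesic on each $[s_{i-1},s_i]$. It carries the metric and the measure
\[
G^1_\cP(X,X)=\sum_i\Big|\frac{\nabla X}{ds}(s_{i-1}+)\Big|^2\Delta_i,\qquad
d\nu^1_\cP=(2\pi)^{-nd/2}e^{-E/2}\,d\vol_{G^1_\cP}.
\]
\end{definition}

\begin{definition}[Approximate pinned measure]
Let $E_1(\sigma)=\sigma(1)$ on $H_\cP(M)$, and let $J_\cP=\det(E_{1*}E_{1*}^{tr})^{1/2}$. The set $E_1^{-1}(x)\cap\{J_\cP>0\}$ is a submanifold. With $\vol$ its induced volume, define
\[
d\np=(2\pi)^{-nd/2}J_\cP^{-1}e^{-E/2}\,d\vol
\]
on this set. Write $h_\cP(x)\in[0,\infty]$ for the total mass of $\np$.
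\end{definition}

In non-positive curvature $J_\cP>0$ everywhere, and this is Li's definition. Since $\np$ and $\nu_x$ are mutually singular, we compare $\np$ with an interpolation of $\nu_x$.

\begin{definition}
Let $\pi_\cP\sigma$ be the polygon joining the points $\sigma(s_i)$ by minimizing geodesics. It is unique for $\nu_x$-almost every $\sigma$. Put $\nb=(\pi_\cP)_*\nu_x$. For a signed measure $\mu$, let $|\mu|$ be its variation and $\|\mu\|$ the total mass of $|\mu|$.
\end{definition}

As $|\cP|\to0$ we have $\pi_\cP\sigma\to\sigma$ uniformly, so $\nb\to\nu_x$ weakly.

\subsection{Main Theorems}

We say that $M$ satisfies (Q) if, for some constant $\kappa$, its sectional curvatures obey
\begin{equation}\tag{Q}
|\sec|\le\kappa^2(1+r^2).
\end{equation}

\begin{theorem}\label{main}
Suppose that $M$ satisfies \emph{(Q)}, or that $M$ is a Hadamard manifold, with no lower curvature bound assumed. Then
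\[
\lim_{|\cP|\to0}\|\np-\nb\|=0
\]
locally uniformly in $x$. In particular $\int f\,d\np\to\int f\,d\nu_x$ for every bounded continuous $f$ on $W_o(M)$.
\end{theorem}

In view of \cite{Wu}, one might expect this on every stochastically complete manifold, or at least under a lower Ricci bound. Both expectations are false.

\begin{theorem}\label{sharp}
In each of the following cases there is a complete, stochastically complete manifold of the stated kind on which $h_\cP(o)=\infty$ for every equally spaced partition with an even number of intervals.
\begin{enumerate}
\item[(a)] Given any function $\omega(r)\to\infty$, a surface with $-r^2\omega(r)\le\sec\le0$ outside a compact set.
\item[(b)] Given any $d\ge5$, a metric on $\R^d$ with Ricci curvature bounded below.
\end{enumerate}
\end{theorem}

The only obstruction comes from polygons that travel far away.

\begin{theorem}\label{local}
Let $M$ be any complete manifold and let $R>0$. There is a constant $C$ such that, for all $x$ and all sufficiently small $|\cP|$,
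\[
|\np-\nb|\big(W_o(B_R)\big)\le C\|\cP\|_2 .
\]
Hence $\int f\,d\np\to\int f\,d\nu_x$ for every bounded continuous $f$ with bounded support.
\end{theorem}

Call $M$ \textbf{cocompact} if the images of some compact set under isometries cover $M$. Compact manifolds and homogeneous spaces, including those of \cite{Li}, are cocompact.

\begin{theorem}\label{rate}
Let $M$ be cocompact. For all sufficiently small $|\cP|$, and uniformly in $o$ and $x$,
\begin{equation}\label{rates}
\|\np-\nb\|\le C\|\cP\|_2,\qquad |h_\cP(x)-p_1(o,x)|\le C\|\cP\|_2^2 .
\end{equation}
For the partitions into $n$ equal intervals,
\begin{equation}\label{const}
\lim_{n\to\infty}\sqrt n\,\|\np-\nb\|=\frac1{6\sqrt\pi}\int\Big(\int_0^1|\Ric|^2(\sigma(s))\,ds\Big)^{1/2}d\nu_x(\sigma),
\end{equation}
where $|\Ric|$ is the Hilbert--Schmidt norm. Thus the order $n^{-1/2}$ is exact unless $M$ is Ricci flat.
\end{theorem}

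\begin{remark}
The measure $\nb$ is carried by polygons with uniquely minimizing segments. So the total variation estimates also hold for the restricted measure of \cite{Lu1}. Theorem \ref{sharp} concerns the unrestricted measure only. We do not know whether the lower bound on $\sec$ in (Q) is sufficient by itself.
\end{remark}

\subsection{Structure of the Paper}

Section 2 collects known facts. Section 3 treats the densities of the pinned measures and states the key regularity result, Theorem \ref{reg}. The difficulty is that at conjugate points a single step has an unbounded density, however short its duration.

Section 4 proves Theorem \ref{reg} by lifting to the unit sphere bundle. Averages over geodesics were studied through the geodesic flow by Sunada \cite{Su}; see also \cite{LO}. Our smoothing estimate adapts the idea of velocity averaging \cite{GLPS}, and we iterate it in the manner of Nash \cite{Na}.

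Section 5 compares short steps with the heat kernel. This part is close in method to \cite{Bar,Lu1,Xu}. Section 6 proves Theorems \ref{main}, \ref{local} and \ref{rate}, and Section 7 proves Theorem \ref{sharp}. The appendix contains two elementary estimates.

\section{Preliminaries in Geometry and Probability}

The constants $C,c>0$ may change from line to line. They never depend on the partition.

\begin{notation}
Put $g_t(s)=(2\pi t)^{-d/2}e^{-s^2/2t}$, and for $v\in T_yM$ put $\Theta(v)=|\det d(\exp_y)_v|$. The \textbf{walk} from $y$ with durations $\bt=(t_1,\dots,t_n)$ is
\[
X_0=y,\qquad X_i=\exp_{X_{i-1}}v_i,
\]
where, given the past, $v_i$ has density $g_{t_i}(|v|)$. The lengths $|v_i|$ are independent. The transition operator is
\[
Q_tf(y)=\int_{T_yM}f(\exp_yv)\,g_t(|v|)\,dv .
\]
It preserves bounded continuous functions.
\end{notation}

By \cite[Theorem 4.10]{AD}, $\nu^1_\cP$ is the law of the polygon traced by the walk from $o$ with durations $\Delta_i$. The proof is a pointwise Jacobian computation and does not use compactness. We write $v_i=\Delta_i\sigma'(s_{i-1}+)$ for the steps of a polygon $\sigma$.

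\begin{fact}\label{sym}
The Jacobian $\Theta$ is unchanged when a geodesic is reversed. The geodesic flow preserves Liouville measure. Consequently, for $w\ge0$ the operator $f\mapsto\int f(\exp_yv)w(|v|)\,dv$ is symmetric, and its norm on each $L^p(M)$ is at most $\int_{\R^d}w(|v|)\,dv$. In particular, if $X_0$ has density $f$, then $X_1$ has density $Q_{t_1}f$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{Lu2}, \cite[\S2.5]{BGV}, \cite[\S3.6]{Hsu}}]\label{heat}
Let $\Omega$ be a ball in $M$, or all of $M$ if $M$ is cocompact. Fix $0<\delta<\min(1,\inf_\Omega\inj)$. Uniformly for $y\in\Omega$, $|v|<\delta$ and $t\le1$,
\[
p_t(y,\exp_yv)=g_t(|v|)\,\Theta(v)^{-1/2}\Big(1+\frac t{12}\Scal(y)+O(t|v|+t^2)\Big),
\]
and $\Theta(v)=1-\frac16\Ric(v,v)+O(|v|^3)$. Brownian motion from $y$ leaves $B(y,\delta)$ before time $t$ with probability at most $Ce^{-c/t}$.
\end{fact}

\begin{lemma}\label{geom}
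Assume \emph{(Q)}. Then $M$ is stochastically complete. Moreover there is $C_1\ge1$ such that, for all $R\ge1$,
\[
\inj>e^{-C_1R^2}\ \text{ on }B_R,\qquad |\sec|\le e^{C_1R^2}\ \text{ on }B_{R+1}.
\]
\end{lemma}

\begin{proof}
Stochastic completeness follows from $\Ric\ge-C(1+r^2)$; see \cite[\S4.2]{Hsu}. On $B_{2R+2}$ we have $|\sec|\le s^{-2}$, with $s=c/R\le1$. If $y\in B_R$, then $B(y,R+1)\supset B_1$, so the Bishop--Gromov inequality gives $\vol B(y,s)\ge e^{-CR^2}$. By Cheeger, Gromov and Taylor \cite[Theorem 4.3]{CGT}, the bound $|\sec|\le s^{-2}$ on $B(y,s)$ implies $\inj(y)\ge c_d\,s^{1-d}\vol B(y,s)$.
\end{proof}

\section{Approximate Pinned Measures}

\subsection{Densities in Vertex Coordinates}

\begin{lemma}\label{lsc}
Let $\varphi\ge0$ be lower semicontinuous on $H_\cP(M)$. Then $x\mapsto\int\varphi\,d\np$ is a lower semicontinuous density of $(E_1)_*(\varphi\,\nu^1_\cP)$.
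\end{lemma}

\begin{proof}
The zeros of $\Theta$ are isolated on each ray. So $\nu^1_\cP$-almost every polygon has $\Theta(v_n)\ne0$, and hence $J_\cP>0$. The co-area formula now identifies the density. If $\varphi$ is continuous with compact support in $\{J_\cP>0\}$, this density is continuous, by the local normal form of a submersion. The general case follows by monotone convergence.
\end{proof}

On the open set where every $\Theta(v_i)\neq0$, the vertices $y_i=\sigma(s_i)$ are local coordinates. There $\nu^1_\cP$ has the smooth density $\prod_i g_{\Delta_i}(|v_i|)/\Theta(v_i)$, and $E_1$ is the projection onto $y_n$. So on this set, for every $x$,
\begin{equation}\label{vertex}
d\np=\prod_{i=1}^n\frac{g_{\Delta_i}(|v_i|)}{\Theta(v_i)}\,dy_1\cdots dy_{n-1}.
\end{equation}

\begin{definition}
For all $y,z\in M$, with values in $[0,\infty]$, put
\[
k_t(y,z)=\sum_{\substack{\exp_yv=z\\ \Theta(v)\ne0}}\frac{g_t(|v|)}{\Theta(v)},\qquad
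q_\bt(y_0,y_n)=\int\prod_{i=1}^nk_{t_i}(y_{i-1},y_i)\,dy_1\cdots dy_{n-1}.
\]
Write $q_\cP$ when $t_i=\Delta_i$.
\end{definition}

The kernel $k_t$ is symmetric. For every $y$, the function $q_\bt(y,\cdot)$ is the density of $X_n$ for the walk from $y$. If $\bt'=(t_1,\dots,t_m)$ and $\bt''=(t_n,\dots,t_{m+1})$, then
\begin{equation}\label{CK}
q_\bt(y,z)=\int q_{\bt'}(y,w)\,q_{\bt''}(z,w)\,dw .
\end{equation}
By \eqref{vertex} we have $h_\cP\ge q_\cP(o,\cdot)$, and the two agree almost everywhere. By Lemma \ref{lsc} they agree everywhere if $q_\cP(o,\cdot)$ is continuous.

The next lemma is a discrete analogue of the heat kernel comparison in \cite{DGM}.

\begin{lemma}\label{had}
If $M$ is a Hadamard manifold and $T=\sum t_i$, then $q_\bt(y,z)\le g_T(\rho(y,z))$.
\end{lemma}

\begin{proof}
For one step, use $\Theta\ge1$. In general put $w=\exp_y^{-1}z$. Since $\rho(\exp_yv,z)\ge|v-w|$, induction on the number of steps gives
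\[
q_\bt(y,z)\le\int g_{t_1}(|v|)\,g_{T-t_1}(|v-w|)\,dv=g_T(|w|).\qedhere
\]
\end{proof}

\subsection{Continuity in the End Point}

\begin{theorem}\label{reg}
Assume \emph{(Q)}. There are $t_0\in(0,\frac1{16}]$ and $\alpha>0$ with the following property. For every compact $D\subset M$ there is $C$ such that
\[
\|q_\bt(y,\cdot)\|_2\le C,\qquad \|q_\bt(y,\cdot)-q_\bt(y',\cdot)\|_2\le C\rho(y,y')^\alpha
\]
whenever $y,y'\in D$, $\max t_i\le t_0$ and $\sum t_i\ge\frac1{16}$.
\end{theorem}

The proof is given in Section 4. We first draw three consequences.

\begin{corollary}\label{bound}
Assume \emph{(Q)}. The kernels $q_\bt$ with $\max t_i\le t_0$ and $\sum t_i\ge\frac14$ are uniformly bounded and equicontinuous on compact subsets of $M\times M$. If $M$ is cocompact, they are uniformly bounded on $M\times M$.
\end{corollary}

\begin{proof}
Split $\bt$ into two parts, each of total duration at least $\frac1{16}$, and apply the Cauchy--Schwarz inequality in \eqref{CK}. In the cocompact case the $L^2$ bound holds for all $y$, because it is invariant under isometries.
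\end{proof}

\begin{corollary}
Suppose that $M$ is a Hadamard manifold, or that \emph{(Q)} holds and $|\cP|\le t_0$. Then $h_\cP=q_\cP(o,\cdot)$ is finite and continuous. If $f$ is bounded and continuous, and $\delta^{(j)}$ are probability densities whose supports shrink to $x$, then
\[
\lim_{j\to\infty}\int\delta^{(j)}(\sigma(1))f(\sigma)\,d\nu^1_\cP(\sigma)=\int f\,d\np .
\]
\end{corollary}

\begin{proof}
Under (Q), $q_\cP(o,\cdot)$ is continuous by Corollary \ref{bound}. On a Hadamard manifold it equals $Q_{\Delta_n}\cdots Q_{\Delta_2}k_{\Delta_1}(o,\cdot)$, and $k_{\Delta_1}(o,\cdot)$ is bounded and continuous. Thus $h_\cP$ is continuous. Lemma \ref{lsc}, applied to $\|f\|_\infty\pm f$, then shows that $x\mapsto\int f\,d\np$ is a continuous density of $(E_1)_*(f\nu^1_\cP)$.
\end{proof}

So $\np$ represents the factor $\delta_x$ in \eqref{formal} even when there are conjugate points.

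\begin{corollary}\label{long}
Let $M$ be cocompact and $\delta>0$. For $|\cP|\le t_0$, and uniformly in $o$ and $x$,
\[
\np\big(\max_i|v_i|\ge\delta\big)\le C\|\cP\|_2^2 .
\]
\end{corollary}

\begin{proof}
The set $U_i=\{|v_i|>\delta/2\}$ is open, and $b_i:=\nu^1_\cP(U_i)\le C\Delta_i^2$. We claim that $(E_1)_*(1_{U_i}\nu^1_\cP)$ has density at most $Cb_i$.

If $1-s_i\ge\frac14$, apply Corollary \ref{bound} to the steps after the $i$th. Otherwise $s_{i-1}\ge\frac14$, so $X_{i-1}$ has density at most $C$. By Fact \ref{sym}, the $i$th step restricted to $U_i$ multiplies this bound by at most $b_i$, and later steps do not increase it. This proves the claim.

By Lemma \ref{lsc}, $\np(U_i)\le Cb_i$ for every $x$. Now sum over $i$.
\end{proof}

\section{Lifting to the Sphere Bundle}

We prove Theorem \ref{reg} by following the difference of two nearby bumps under the walk. A coupling shows that this difference stays small in a weak norm. A spectral estimate shows that such a function must lose $L^2$ norm quickly.

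\subsection{A Coupling Estimate}

\begin{lemma}\label{couple}
Assume \emph{(Q)}. For each $\Lambda\ge1$ there is $\tau\in(0,\frac1{16}]$ with the following property. Let $R\ge16$ and $\sum t_i\le\tau$. Let $y,y'\in B_{R/4}$ satisfy $\rho(y,y')\le e^{-R^2}$. Then the walks from $y$ and $y'$ can be coupled so that, with probability at least $1-2e^{-\Lambda R^2}$,
\[
X_i,X_i'\in B_R\quad\text{and}\quad\rho(X_i,X_i')\le e^{R^2}\rho(y,y')\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Choose $A\ge1$, depending only on $\kappa$, such that $|\sec|\le A^2R^2$ on $B_{R+1}$. Put
\[
\phi=\log\cosh,\qquad Z=\sum_i\phi(R|v_i|),\qquad\theta=\frac1{48A^2}.
\]
By Lemma \ref{cosh}, $\E e^{bZ}\le e^{db^2R^2\tau/2}$ for $b\ge1$. For $\tau\le\theta/d$ we may take $b=\theta/(d\tau)$, which gives
\begin{equation}\label{Z}
\Prob(Z>\theta R^2)\le e^{-\theta^2R^2/(2d\tau)}.
\end{equation}

\emph{Confinement.} The function $u=\sqrt{1+r^2}$ is $1$-Lipschitz. By Hessian comparison, $\nabla^2u\le2AR$ on $B_{R+1}$ in the barrier sense. For $z\in B_R$, let $\xi_z$ be the gradient of an upper barrier at $z$, chosen measurably, with $|\xi_z|\le1$. Put $\xi_z=0$ for other $z$.

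For $z\in B_R$, the difference $u(\exp_zv)-u(z)-\langle\xi_z,v\rangle$ is at most $AR|v|^2$ when $|v|\le1$, and it is always at most $2|v|$. By Lemma \ref{cosh},
\begin{equation}\label{drift}
u(\exp_zv)-u(z)-\langle\xi_z,v\rangle\le2A\min(R|v|^2,|v|)\le\frac{6A}R\,\phi(R|v|).
\end{equation}
The martingale $S_i=\sum_{j\le i}\langle\xi_{X_{j-1}},v_j\rangle$ has conditionally Gaussian increments of variance at most $t_j$. Hence
\begin{equation}\label{S}
\Prob(\max_iS_i>R/8)\le e^{-R^2/(128\tau)}.
\end{equation}
Choose $\tau$ so that both \eqref{Z} and \eqref{S} are at most $e^{-\Lambda R^2}$, and work outside these two events. Induction with \eqref{drift} gives
\[
u(X_i)\le(1+R/4)+R/8+6A\theta R\le1+R/2 .
\]
Also $|v_i|\le\max(1/R,3\theta R)\le R/16$. So the whole polygon from $y$ lies in $B_{R-2}$.

\emph{Coupling.} Let $c_0:[0,1]\to M$ be a minimizing geodesic from $y$ to $y'$. Given a curve $c_{i-1}$ starting at $X_{i-1}$, extend $v_i$ to a parallel field $v_i(a)$ along it, and put $c_i(a)=\exp_{c_{i-1}(a)}v_i(a)$. Parallel translation along $c_{i-1}$ is an isometry determined by the past. Therefore $X_i'=c_i(1)$ is a walk from $y'$.

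We have built a family of polygons indexed by $a\in[0,1]$. On the $i$th segment its variation field is a Jacobi field with zero initial derivative. If the segment lies in $B_R$, the length of this field grows by a factor of at most
\[
\cosh(AR|v_i|)\le e^{A^2\phi(R|v_i|)}.
\]
The product of these factors is at most $e^{A^2Z}\le e^{R^2}$. So if the polygons with parameters in $[0,a]$ lie in $B_R$, they are within distance $e^{R^2}\rho(y,y')\le1$ of the first polygon, and hence lie in $B_{R-1}$. By continuity this holds up to $a=1$.
\end{proof}

\subsection{Spectral Estimates for the Geodesic Flow}

Give the unit sphere bundle $SM$ its Liouville measure, normalized so that each fibre has mass one. The geodesic flow $\Phi_s$ acts unitarily on $L^2(SM)$. For real $f\in L^2(M)$, let $F$ be its pull-back to $SM$. Its spectral measure $\mu_f$ is the positive measure on $\R$, of mass $\|f\|_2^2$, defined by
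\[
\langle F\circ\Phi_s,F\rangle=\int e^{is\xi}\,\mu_f(d\xi).
\]

\begin{lemma}\label{decay}
There is $c_d>0$ such that $\displaystyle\|Q_tf\|_2^2\le\int\frac{\mu_f(d\xi)}{1+c_dt\xi^2}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the length of a standard Gaussian vector in $\R^d$, and let $\psi$ be its characteristic function. Then $Q_tf$ is the fibre average of $\E[F\circ\Phi_{\sqrt t\zeta}]$. The latter function has squared norm $\int|\psi(\sqrt t\,\xi)|^2\mu_f(d\xi)$. Fibre averaging is a contraction, so Lemma \ref{char} gives the result.
\end{proof}

Let $\|f\|_*$ be the supremum of $\int f\varphi$ over all $1$-Lipschitz $\varphi$ with $|\varphi|\le1$.

\begin{lemma}\label{low}
Let $0<\lambda\le\frac12$. Suppose that $\inj>\lambda$ on $B_R$ and $|\sec|\le1/\lambda$ on $B_{R+1}$. Then for real $f\in L^1\cap L^\infty$,
\[
\mu_f\big([-\tfrac1\lambda,\tfrac1\lambda]\big)\le C_d\Big(\lambda\|f\|_2^2+\lambda^{-2d-1}\|f\|_1\|f\|_*+\|f\|_\infty\|f\|_{L^1(M\setminus B_R)}\Big).
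\]
\end{lemma}

\begin{proof}
The Fourier transform of $\lambda^{-1}(1-|s|/\lambda)_+$ is non-negative, and it is at least $\frac12$ on $[-1/\lambda,1/\lambda]$. So the left side is at most $2\langle f,Kf\rangle$, where
\[
Kf(y)=\int_{T_yM}f(\exp_yv)\,w(|v|)\,dv,\qquad w(s)=\frac{2(1-s/\lambda)_+}{\lambda\,|S^{d-1}|\,s^{d-1}}.
\]
Since $K$ is a Markov operator, the points $y\notin B_R$ contribute at most $\|f\|_\infty\|f\|_{L^1(M\setminus B_R)}$ to $\langle f,Kf\rangle$.

Put $\tilde w(s)=w(\max(s,\lambda^2))$. For $y\in B_R$, define
\[
\tilde Kf(y)=\int_M\tilde w(\rho(y,z))f(z)\,dz=\int_{T_yM}f(\exp_yv)\,\tilde w(|v|)\,\Theta(v)\,dv .
\]
The supremum and the Lipschitz constant of $\tilde w$ are at most $C\lambda^{-2d-1}$. Hence $|\tilde Kf(y)|\le C\lambda^{-2d-1}\|f\|_*$.

Rauch's theorem gives $|\Theta(v)-1|\le C\lambda$ for $|v|\le\lambda$. Therefore
\[
|w-\tilde w\,\Theta|\le C\,w\cdot\big(\lambda+1_{\{|v|<\lambda^2\}}\big).
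\]
The right side depends only on $|v|$, and its integral is at most $C\lambda$. By Fact \ref{sym}, $\|Kf-\tilde Kf\|_{L^2(B_R)}\le C\lambda\|f\|_2$. Adding the three contributions proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

Put $N=2d+4$. Take $\tau$ from Lemma \ref{couple} with $\Lambda=(d+1)NC_1$, and set
\[
t_0=\frac{\tau}{2(Nd+1)},\qquad\alpha=\frac1{2N}.
\]
Let $e_{y,\epsilon}$ be the uniform probability density on $B(y,\epsilon)$, and let $F_{y,\epsilon}=Q_{t_n}\cdots Q_{t_1}e_{y,\epsilon}$. We claim that there is $\epsilon_0=\epsilon_0(D)>0$ such that
\begin{equation}\label{claim}
\|F_{y,\epsilon}-F_{y',\epsilon'}\|_2\le C\epsilon^\alpha
\end{equation}
whenever $y,y'\in D$, $\rho(y,y')\le\epsilon$ and $\epsilon/2\le\epsilon'\le\epsilon\le\epsilon_0$.

Define $\lambda$ and $R$ by $\epsilon=\lambda^N$ and $\lambda=e^{-C_1R^2}$. For small $\epsilon_0$ we have $R\ge16$ and $3\epsilon\le\lambda\le e^{-R^2}$, and both balls lie in $B_{R/4}$. By Lemma \ref{geom}, the hypotheses of Lemma \ref{low} hold.

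Put $f_0=e_{y,\epsilon}-e_{y',\epsilon'}$ and $f_i=Q_{t_i}f_{i-1}$. Then $\|f_i\|_1\le2$ and $\|f_i\|_\infty\le C\epsilon^{-d}$. Apply Lemma \ref{couple} to random starting points in the two balls, noting that $e^{-\Lambda R^2}=\epsilon^{d+1}$. As long as $t_1+\dots+t_i\le\tau$, it gives
\[
\|f_i\|_*\le3\epsilon/\lambda+4\epsilon^{d+1},\qquad\|f_i\|_{L^1(M\setminus B_R)}\le4\epsilon^{d+1}.
\]
For these $i$, Lemma \ref{low} yields
\[
\mu_{f_i}\big([-\tfrac1\lambda,\tfrac1\lambda]\big)\le C_2\big(\lambda\|f_i\|_2^2+\lambda^2\big).
\]

If $\|f_n\|_2^2\le\lambda$, then \eqref{claim} holds. Otherwise $\|f_i\|_2^2>\lambda$ for all $i$, because each $Q_t$ is a contraction. The last display is then at most $\eta\|f_i\|_2^2$, where $\eta=2C_2\lambda$, and we may assume $\eta<1$. By Lemma \ref{decay},
\[
\frac{\|f_{i+1}\|_2^2}{\|f_i\|_2^2}\le\eta+\frac{1-\eta}{1+w_{i+1}}=\frac{1+\eta w_{i+1}}{1+w_{i+1}},\qquad w_i=\frac{c_dt_i}{\lambda^2}.
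\]
The function $w\mapsto\log\frac{1+w}{1+\eta w}$ is increasing and concave, and it vanishes at $0$. Hence it is subadditive. So a block of consecutive steps within $[0,\tau]$, of total duration at least $t_0$, multiplies the squared norm by at most
\[
\eta+\frac{\lambda^2}{c_dt_0}\le C\lambda .
\]
There are $Nd+1$ disjoint such blocks, each of duration between $t_0$ and $2t_0$. Therefore $\|f_n\|_2^2\le C\lambda^{Nd+1}\epsilon^{-d}=C\lambda$, which proves \eqref{claim}.

By \eqref{claim}, the sequence $F_{y,2^{-j}\epsilon}$ is Cauchy in $L^2$. Its limit is $q_\bt(y,\cdot)$, as one sees by testing against compactly supported continuous functions. Thus
\[
\|q_\bt(y,\cdot)-F_{y,\epsilon}\|_2\le C\epsilon^\alpha .
\]
Taking $\epsilon=\epsilon_0$ gives the first assertion, since $\|F_{y,\epsilon_0}\|_2\le\|e_{y,\epsilon_0}\|_2$. If $\rho(y,y')\le\epsilon_0$, taking $\epsilon=\rho(y,y')$ and using \eqref{claim} gives the second. For larger distances the second follows from the first. \qed

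\section{Convergence Estimates}

In this section $\Omega$ is either a ball $B_R$ in an arbitrary $M$, or all of $M$ when $M$ is cocompact. Fix $\delta$ as in Fact \ref{heat}. All durations are assumed sufficiently small.

The $1$-neighbourhood of $\Omega$ embeds isometrically in a cocompact manifold $\hat M$. For a ball, double a larger smooth compact domain and smooth the metric along the seam. The restriction of $\np$ to polygons in $\Omega$ is the same in $M$ and in $\hat M$.

\begin{notation}
For $y\in\Omega$, put $a_t(y,z)=g_t(|v|)/\Theta(v)$ if $z=\exp_yv$ with $|v|<\delta$, and $a_t(y,z)=0$ otherwise. This kernel is symmetric on $\Omega\times\Omega$. For $\bt=(t_1,\dots,t_m)$, let $a_\bt=\prod_ia_{t_i}(y_{i-1},y_i)$ and $p_\bt=\prod_ip_{t_i}(y_{i-1},y_i)$.
\end{notation}

\begin{lemma}\label{chi}
For $y_0\in\Omega$ and $\sum t_i\le1$,
\[
\Big(\int_{\Omega^m}|a_\bt-p_\bt|\,dy_1\cdots dy_m\Big)^2\le\int_{\Omega^m}\frac{(a_\bt-p_\bt)^2}{p_\bt}\,dy_1\cdots dy_m\le C\sum_it_i^2 .
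\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz. For $|v|<\delta$, Fact \ref{heat} gives $p_t\le Ca_t$ and
\begin{equation}\label{ratio}
\frac{a_t}{p_t}(y,\exp_yv)=1+\frac{\Ric(v,v)-t\Scal(y)}{12}+O(|v|^3+t^{3/2}).
\end{equation}
Let $Y_i$ be Brownian motion from $y_0$ at time $t_1+\dots+t_i$, and let $\mathcal F_i$ be its past. If $Y_0,\dots,Y_{i-1}\in\Omega$, put $\ell_i=(a_{t_i}/p_{t_i})(Y_{i-1},Y_i)$, with value $0$ in case of explosion. Otherwise put $\ell_i=1$. Then
\begin{equation}\label{mom}
0\le1-\E[\ell_i\mid\mathcal F_{i-1}]\le Ce^{-c/t_i},\qquad\E[(\ell_i-1)^2\mid\mathcal F_{i-1}]\le Ct_i^2 .
\end{equation}
The first bound is the Gaussian tail of $\{|v|\ge\delta\}$. The second follows from \eqref{ratio} and the exit estimate in Fact \ref{heat}.

Hence $L_m=\prod_{i\le m}\ell_i$ satisfies $\E L_m^2\le\prod(1+Ct_i^2)$ and $\E L_m\ge1-C\sum t_i^2$. It follows that $\E(L_m-1)^2\le C\sum t_i^2$. Finally, $L_m=a_\bt/p_\bt$ when all $Y_i$ lie in $\Omega$.
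\end{proof}

\begin{notation}\label{split}
Given $\cP$, points $y_0=o$ and $y_n=x$ in $\Omega$, and an index $m$, let $a'$ and $p'$ be the products of $a_{\Delta_i}$ and $p_{\Delta_i}$ over $i\le m$. Let $a''$ and $p''$ be the products over $i>m$. A bar denotes integration over all free vertices in $\Omega$ except $y_m$. Thus $\bar a'$, $\bar p'$, $\bar a''$, $\bar p''$ are functions of $y_m$.
\end{notation}

If $s_m\ge\frac14$, then $\bar a'$ and $\bar p'$ are at most $C$ on $\Omega$. For $\bar a'$ this is Corollary \ref{bound} in $\hat M$. For $\bar p'$ use $p_t(y,z)^2\le p_t(y,y)p_t(z,z)$. Likewise $\bar a'',\bar p''\le C$ if $s_m\le\frac34$.

\begin{proposition}\label{tv}
Uniformly for $o,x\in\Omega$, we have $|\np-\nb|(W_o(\Omega))\le C\|\cP\|_2$. If $\Omega=M$, then moreover
\begin{equation}\label{equal}
\|\np-\nb\|=\int_{M^{n-1}}|a'a''-p'p''|+O(\|\cP\|_2^2).
\end{equation}
\end{proposition}

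\begin{proof}
On polygons in $\Omega$ with all steps shorter than $\delta$, the two measures have densities $a'a''$ and $p'p''$, by \eqref{vertex}. The remaining polygons in $\Omega$ have $\np$-measure $O(\|\cP\|_2^2)$, by Corollary \ref{long} in $\hat M$. Their $\nb$-measure is at most the integral of $p'p''$ over $\Omega^{n-1}\cap\{a'a''=0\}$, with equality if $\Omega=M$.

This proves \eqref{equal}, and it leaves only the integral over $\Omega^{n-1}$ to be bounded. Choose $s_m\in[\frac14,\frac34]$. Then
\[
\int_{\Omega^{n-1}}|a'a''-p'p''|\le\int|a'-p'|\,\bar a''+\int\bar p'\,|a''-p''|\le C\|\cP\|_2 .
\]
Here Lemma \ref{chi} is applied forwards from $o$ in the first term, and backwards from $x$ in the second.
\end{proof}

\section{Proofs of the Convergence Theorems}

\begin{proof}[Proof of Theorem \ref{local}]
If $x\in B_R$, apply Proposition \ref{tv}. Otherwise both measures vanish on $W_o(B_R)$. The last assertion follows because $\nb\to\nu_x$ weakly.
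\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a compact set $D\subset B_{R_0}$, and let $T_R=W_o(M)\setminus W_o(B_R)$. A minimizing geodesic between two points of $B_R$ stays in $B_{2R}$. So, with $p^{B_R}$ the Dirichlet heat kernel,
\begin{equation}\label{tail}
\nb(T_{2R})\le\nu_x(T_R)=p_1(o,x)-p_1^{B_R}(o,x).
\end{equation}
By Dini's theorem the right side tends to $0$ uniformly on $D$ as $R\to\infty$. In view of Theorem \ref{local}, it remains to prove
\begin{equation}\label{goal}
\lim_{R\to\infty}\ \limsup_{|\cP|\to0}\ \sup_{x\in D}\np(T_R)=0 .
\end{equation}

Suppose that $M$ is a Hadamard manifold. Balls are convex, so a polygon in $T_R$ has a vertex outside $B_R$. Decompose according to the first such vertex, and apply Lemma \ref{had} to the remaining steps. For $R>R_0$ this gives
\[
\np(T_R)\le\sup_{0<s\le1}g_s(R-R_0),
\]
which proves \eqref{goal}.

Now assume (Q). By Corollary \ref{bound}, the probability densities $h_\cP$ with $|\cP|\le t_0$ are locally bounded and equicontinuous. Let $h$ be a locally uniform limit along a sequence with $|\cP|\to0$. Theorem \ref{local} and \eqref{tail} give $h\ge p_1(o,\cdot)$, while $\int h\le1$ by Fatou's lemma. Since $M$ is stochastically complete, $h=p_1(o,\cdot)$. Thus $h_\cP\to p_1(o,\cdot)$ locally uniformly. Finally, Theorem \ref{local} gives
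\[
\np(T_R)\le h_\cP(x)-p_1(o,x)+\nb(T_R)+C_R\|\cP\|_2 ,
\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The first bound in \eqref{rates} is Proposition \ref{tv} with $\Omega=M$.

\emph{The total mass.} Use Notation \ref{split} with $s_m\in[\frac14,\frac34]$. By Corollary \ref{long}, $h_\cP(x)-p_1(o,x)$ equals
\[
\langle\bar a'-\bar p',\bar a''-\bar p''\rangle+\langle\bar a'-\bar p',\bar p''\rangle+\langle\bar p',\bar a''-\bar p''\rangle+O(\|\cP\|_2^2).
\]
By Cauchy--Schwarz, $(\bar a'-\bar p')^2\le\bar p'\int(a'-p')^2/p'$, where the integral is over $y_1,\dots,y_{m-1}$. Lemma \ref{chi} therefore gives $\|\bar a'-\bar p'\|_2\le C\|\cP\|_2$. The same holds for $\bar a''-\bar p''$, so the first term is $O(\|\cP\|_2^2)$.

Let $A_t$ and $P_t$ be the sub-Markov operators with kernels $a_t$ and $p_t$. By telescoping, the absolute value of the second term is at most
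\[
\sum_{i\le m}\big\|(A_{\Delta_i}-P_{\Delta_i})\,p_{1-s_i}(\cdot,x)\big\|_\infty .
\]
By interior parabolic estimates, the functions $\varphi=p_s(\cdot,x)$ with $s\in[\frac14,1]$ have uniformly bounded covariant derivatives up to order four. Taylor expansion, along geodesics for $A_t$ and in time for $P_t$, shows that $A_t\varphi$ and $P_t\varphi$ both equal $\varphi+\frac t2\Delta_M\varphi+O(t^2)$. So the second term is $O(\|\cP\|_2^2)$. The third term is treated in the same way, starting from $x$.

\emph{The constant.} Let $\Delta_i=1/n$. Fix $T\in(\frac12,1)$ and take $m=\lfloor Tn\rfloor$. Lemma \ref{chi} gives $\int a'|a''-p''|\le C\sqrt{n-m}/n$, with $C$ independent of $T$. By \eqref{equal}, in the notation of the proof of Lemma \ref{chi},
\begin{equation}\label{reduce}
\sqrt n\,\|\np-\nb\|=\sqrt n\,\E\big[|L_m-1|\,p_{1-s_m}(Y_m,x)\big]+O\big(\sqrt{1-T+1/n}\,\big).
\end{equation}

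Let $\Sigma$ be the Brownian motion from $o$, so that $Y_i=\Sigma_{s_i}$. Let $U$ be its horizontal lift and $\beta$ its anti-development. Put
\[
\hat v_i=U_{s_{i-1}}(\beta_{s_i}-\beta_{s_{i-1}}),\qquad W_i=\tfrac1{12}\big(\Ric(\hat v_i,\hat v_i)-n^{-1}\Scal(Y_{i-1})\big).
\]
Apply It\^o's formula in normal coordinates at $Y_{i-1}$, up to the exit time from the $\delta$-ball. Off the exponentially unlikely event of exit, it shows that $\exp_{Y_{i-1}}^{-1}Y_i-\hat v_i$ is $O(1/n)$ in $L^4$. So \eqref{ratio} gives $\|\ell_i-1-W_i\|_{L^2}=O(n^{-3/2})$. Now
\[
L_m-1-\sum_{i\le m}W_i=\sum_{i\le m}\big[(L_{i-1}-1)(\ell_i-1)+(\ell_i-1-W_i)\big].
\]
By \eqref{mom} and the bound $\E(L_{i-1}-1)^2\le C/n$, each summand has $L^2$ norm $O(n^{-3/2})$. Its conditional mean given $\mathcal F_{i-1}$ is exponentially small in $L^2$. Hence the sum is $O(1/n)$ in $L^2$.

We use the central limit theorem for quadratic variation; see \cite[Section 5]{JP}. It states that, for a bounded continuous adapted process $S$ of symmetric matrices and $\Delta_i\beta=\beta_{s_i}-\beta_{s_{i-1}}$,
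\[
\sqrt n\sum_{i\le Tn}\big(\langle S_{s_{i-1}}\Delta_i\beta,\Delta_i\beta\rangle-n^{-1}\operatorname{tr}S_{s_{i-1}}\big)\longrightarrow\Big(2\int_0^T|S_s|^2ds\Big)^{1/2}\mathcal N
\]
stably in law, where $\mathcal N$ is an independent standard normal variable. Take for $S$ the tensor $\frac1{12}\Ric$, read in the frame $U$.

The variables $\sqrt n(L_m-1)$ are bounded in $L^2$. Also $p_{1-s_m}(Y_m,x)\to p_{1-T}(\Sigma_T,x)$ boundedly and almost surely. Since $\E|\mathcal N|=\sqrt{2/\pi}$, the first term on the right of \eqref{reduce} tends to
\[
\frac{\sqrt2}{12}\sqrt{\frac2\pi}\int\Big(\int_0^T|\Ric|^2(\sigma(s))\,ds\Big)^{1/2}d\nu_x(\sigma).
\]
Letting $T\uparrow1$ proves \eqref{const}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $\cP$ have $n=2m$ equal intervals. For any set $S$ of finite positive volume, \eqref{CK} and Cauchy--Schwarz give
\begin{equation}\label{lower}
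h_\cP(o)\ge\int q_{(1/n,\dots,1/n)}(o,y)^2\,dy\ge\frac{\Prob(X_m\in S)^2}{\vol S},
\end{equation}
where the walk starts at $o$ and makes $m$ steps. In both examples, one long step reaches a set of very small volume, and the walk then stays there.

\subsection{A Thin Cusp}

Choose a smooth non-decreasing function $\varphi(r)\to\infty$ with $\varphi'\le1$ and $\varphi^2\le\omega$ for large $r$. Let $F'=r\varphi$. Give $\R^2$ the metric $dr^2+f(r)^2d\vartheta^2$, where $f$ is smooth and positive for $r>0$, $f=r$ near $0$, and $f=e^{-F}$ for large $r$. For large $r$ the curvature is
\[
F''-F'^2=\varphi+r\varphi'-r^2\varphi^2\in[-r^2\omega,0].
\]
The surface is complete and has finite area, so it is stochastically complete.

For large $R$, the set $S=\{r\ge R\}$ has area at most $2\pi e^{-F(R)}$. The first step reaches $\{r\ge R+1\}$ with probability $e^{-n(R+1)^2/2}$. The next $m-1$ steps have total length at most $1$ with a positive probability that does not depend on $R$. By \eqref{lower},
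\[
h_\cP(o)\ge c_n\,e^{F(R)-n(R+1)^2}.
\]
Since $F(R)/R^2\to\infty$, this proves (a). \qed

\subsection{Traps with Ricci Curvature Bounded Below}

\emph{Step 1: a model with $\Ric\ge0$.} Let $l=d-3\ge2$. On $S^2\times\R^{l+1}$, with $s$ the norm in the second factor, consider
\[
\mathsf g=ds^2+a(s)^2\mathsf g_{S^2}+b(s)^2\mathsf g_{S^l},\qquad a=\eta'(1+\eta\chi),\qquad b=\tfrac12(s+\arctan s).
\]
Here $\chi$ is smooth, even and positive, with $\chi'<0$ on $(0,1]$ and $\chi(s)=s$ for $s\ge2$. The constants $\eta,\eta'>0$ are chosen below. The metric is smooth, and its Ricci eigenvalues are
\begin{gather*}
-\frac{2a''}a-\frac{lb''}b,\qquad
-\frac{b''}b+(l-1)\frac{1-b'^2}{b^2}-\frac{2a'b'}{ab},\\
-\frac{a''}a+\frac{1-a'^2}{a^2}-\frac{la'b'}{ab}.
\end{gather*}
The first two do not depend on $\eta'$. Note that $-b''/b\ge(1+s^2)^{-2}$ and $b'\le1$.

The first eigenvalue is positive for small $\eta$, because $a''/a$ is $O(\eta)$ and vanishes for $s\ge2$. For the second, we have $a'/a\le1/s$ when $s\ge2$. As $s\to\infty$,
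\[
s^2(1-b'^2)/b^2\to3,\qquad 2sb'/b\to2 .
\]
So the second eigenvalue is positive beyond a radius independent of $\eta$. Within that radius it is positive for small $\eta$, because $a'b'/(ab)=O(\eta)$ there. Fix such an $\eta$. The third eigenvalue times $a^2$ is then $1+O(\eta'^2)$, uniformly in $s$. So $\Ric\ge0$ for small $\eta'$.

\emph{Step 2: trapping.} Suppose a geodesic starts at level $s(0)$ and makes an angle $\vartheta$ with the $S^2$ factor. Clairaut's relation gives $a(s)\ge a(s(0))\cos\vartheta$ along it. Let $0<s'<s''\le1$. Since $a$ is strictly decreasing on $[0,1]$, a geodesic starting in $\{s\le s'\}$ with $\cos\vartheta>a(s'')/a(s')$ never reaches level $s''$.

This condition involves only the direction of a step. Using finitely many levels between $\frac12$ and $1$, we obtain $\theta_m>0$ with the following property. A walk started in $\{s\le\frac12\}$ traces its first $m-1$ segments inside $\{s\le1\}$ with probability at least $\theta_m$, whatever their durations.

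For $0<\epsilon\le1$, let $\mathsf g_\epsilon$ have warping functions $\epsilon a(s/\epsilon)$ and $\epsilon b(s/\epsilon)$. It is isometric to $\epsilon^2\mathsf g$. So it has $\Ric\ge0$, and the trapping property holds for the levels $\epsilon/2$ and $\epsilon$ with the same $\theta_m$. Also $\vol\{s\le\epsilon\}=C\epsilon^d$. On $\{1\le s\le2\}$, the metrics $\mathsf g_\epsilon$ converge smoothly to a non-degenerate cone metric as $\epsilon\to0$.

\emph{Step 3: aiming geodesics from $o$ at the traps.} Write points of $\R^d$ as $(\varrho,w)\in\R\times\R^{d-1}$. Embed $T=\{s\le3\}$ in $\R^d$ as a tubular neighbourhood of a round $2$-sphere. Place it so that the half-axis $\{\varrho\le0,\ w=0\}$ meets $T$ exactly in a radial segment, on which $s=1-\varrho\in[1,3]$. By uniqueness of tubular neighbourhoods, a diffeomorphism fixing the axis straightens the nearby radial segments. We may therefore assume that the same holds for all half-lines $\{\varrho\le0,\ w=\text{const}\}$ with $|w|$ small.

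Now take Euclidean $\R^d$ with $o=0$. Choose distinct unit vectors $z_j$, each isolated from the others, and radii $R_j\to\infty$. Near $R_jz_j$, use the coordinates $\varrho=|y|-R_j$ and $w$, where $w$ is $R_j$ times the normal coordinate of $y/|y|$ about $z_j$. In these coordinates the Euclidean metric converges smoothly on compact sets to $d\varrho^2+dw^2$. Use them to place a copy $T_j$ of $T$.

Let $R_j$ grow so fast that the $T_j$ are separated by spherical shells of width one, and that $T_j$ misses the rays through all $z_i$ with $i\ne j$. Then the rays from $o$ with directions in some cap $V_j\ni z_j$ reach $T_j$ along the straightened half-lines, without meeting any other $T_i$ on the way.

Fix a smooth cutoff $0\le\psi(s)\le1$, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. On $T_j$, replace the Euclidean metric by
\[
\psi\,\mathsf g_{\epsilon_j}+(1-\psi)\,\mathsf g_{\mathrm{Eucl}}.
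\]
The new metric is complete, because of the shells. Its Ricci curvature is non-negative outside the transition regions $\{1\le s\le2\}$. In those regions its curvature is bounded, uniformly in $j$ and $\epsilon_j$. So $\Ric$ is bounded below, and the manifold is stochastically complete.

Along the rays with directions in $V_j$, both metrics have the form $d\varrho^2+(\text{a metric in }w\text{ depending on }\varrho)$. So does their convex combination. These rays are therefore unit speed geodesics, and they continue radially to $s=0$, which they reach at length $R_j+1$.

It follows that $X_1$ lies in $T_j\cap\{s\le\epsilon_j/2\}$ with probability at least $c_{j,m}\epsilon_j$, where $c_{j,m}>0$ does not depend on the numbers $\epsilon_i$. By Step 2 and \eqref{lower}, with $S=T_j\cap\{s\le\epsilon_j\}$,
\[
h_\cP(o)\ge C^{-1}c_{j,m}^2\,\theta_m^2\,\epsilon_j^{2-d}.
\]
Choose $\epsilon_j$ so small that the right side exceeds $j$ for all $m\le j$. Then $h_\cP(o)=\infty$ for every $m$, which proves (b). \qed

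\appendix
\section{Gaussian Estimates}

\begin{lemma}\label{cosh}
Let $\phi=\log\cosh$. For $s\ge0$ and $b\ge1$,
\[
b\phi(s)\le\phi(bs)\le b^2\phi(s),\qquad\min(s,s^2)\le3\phi(s).
\]
If $v\in\R^d$ has density $g_t(|v|)$ and $R>0$, then $\E e^{b\phi(R|v|)}\le e^{db^2R^2t/2}$.
\end{lemma}

\begin{proof}
The function $\phi$ is convex, the function $u\mapsto\phi(\sqrt u)$ is concave, and both vanish at $0$. So $\phi(s)/s$ increases and $\phi(s)/s^2$ decreases. Together with $\phi(1)>\frac13$, this gives the displayed inequalities. Concavity also makes $\phi(\sqrt u)$ subadditive. Hence
\[
e^{b\phi(R|v|)}\le\cosh(bR|v|)\le\prod_{j=1}^d\cosh(bRv^j).
\]
Now take expectations.
\end{proof}

\begin{lemma}\label{char}
Let $\zeta$ be the length of a standard Gaussian vector in $\R^d$, and let $\psi$ be its characteristic function. Then $|\psi(\xi)|^2\le(1+c_d\xi^2)^{-1}$ for some $c_d>0$.
\end{lemma}

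\begin{proof}
Near $0$ we have $|\psi(\xi)|^2=1-\operatorname{Var}(\zeta)\xi^2+o(\xi^2)$. Since $\zeta$ has a density of bounded variation, $|\psi(\xi)|\le C/|\xi|$, and $|\psi(\xi)|<1$ for $\xi\ne0$. These three facts give the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} L. Andersson and B. K. Driver, \emph{Finite dimensional approximations to Wiener measure and path integral formulas on manifolds}, J. Funct. Anal. 165 (1999), 430--498.
\bibitem{Bar} C. B\"ar, \emph{Renormalized integrals and a path integral formula for the heat kernel on a manifold}, Contemp. Math. 584 (2012), 179--197.
\bibitem{BP} C. B\"ar and F. Pf\"affle, \emph{Path integrals on manifolds by finite dimensional approximation}, J. Reine Angew. Math. 625 (2008), 29--57.
\bibitem{BP2} C. B\"ar and F. Pf\"affle, \emph{Wiener measures on Riemannian manifolds and the Feynman--Kac formula}, arXiv:1108.5082.
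\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem{DGM} A. Debiard, B. Gaveau and E. Mazet, \emph{Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne}, Publ. Res. Inst. Math. Sci. 12 (1976), 391--425.
\bibitem{GK} F. Gnetov and V. Konakov, \emph{Random walks on rank one symmetric spaces of noncompact type}, arXiv:2512.04667.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.
\bibitem{JP} J. Jacod and P. Protter, \emph{Asymptotic error distributions for the Euler method for stochastic differential equations}, Ann. Probab. 26 (1998), 267--307.
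\bibitem{LO} P. Lessa and L. Oliveira, \emph{Fold maps associated to geodesic random walks on non-positively curved manifolds}, Hokkaido Math. J. 52 (2023), 75--96.
\bibitem{Li} Z. Li, \emph{A finite dimensional approximation to pinned Wiener measure on some symmetric spaces}, arXiv:1702.06747.
\bibitem{Lu1} M. Ludewig, \emph{Heat kernels as path integrals}, arXiv:1810.07898.
\bibitem{Lu2} M. Ludewig, \emph{Strong short time asymptotics and convolution approximation of the heat kernel}, arXiv:1607.05152.
\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem{Su} T. Sunada, \emph{Spherical means and geodesic chains on a Riemannian manifold}, Trans. Amer. Math. Soc. 267 (1981), 483--501.
\bibitem{Wu} B. Wu, \emph{Approximation to Wiener measure on a general noncompact Riemannian manifold}, arXiv:1812.01824.
\bibitem{Xu} X. Xu, Z. Zhang, Y. Nakahira, G. Qu and Y. Chi, \emph{Polynomial convergence of Riemannian diffusion models}, arXiv:2601.02499.
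\end{thebibliography}

\end{document}
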